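# On Approximate Envy-Freeness for Arbitrary Valuations and Any Number of Agents

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the division of indivisible items when valuations are arbitrary set functions, so that the same item can be a good in one bundle and a chore in another. Known guarantees in this generality require the number of agents $n$ to be a prime power. We remove this requirement and prove three results. First, every instance admits a balanced allocation in which any envy disappears after deleting $O(\log n)$ items from each bundle. The bound does not depend on the number of items, and it is new even for balanced allocations of monotone goods or monotone chores. Second, for every $\varepsilon\in(0,1/2]$, a total of $O(\log(1/\varepsilon))$ deletions per bundle suffices for all but an $\varepsilon$ fraction of the agents. Third, the logarithmic guarantee extends to instances that also contain a bad cake, with exact envy-freeness for every agent who bears a cost from the cake.

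## 1 Introduction

A basic aim of fair division is to learn how little must be assumed about preferences before a fair outcome is guaranteed. The standard criterion is *envy-freeness*, under which each agent weakly prefers her share to every other share. For a desirable *divisible* resource, continuity of preferences is essentially enough [25].

With *indivisible* items, exact envy-freeness is already impossible for two agents and one good. The usual substitute is *envy-freeness up to one item* (EF1) [10, 20]. Lipton et al. [20] achieve it for all monotone valuations over goods. Bhaskar, Sricharan, and Vaish [6] achieve it for monotone chores and for *doubly monotone* instances, in which every agent can label each item, once and for all, as a good or a chore.

Here we ask what survives when no such labeling exists. Call an allocation *EF$[k,k]$* if any envy can be eliminated by deleting at most $k$ items from each of the two bundles involved. Call it *balanced* if bundle sizes differ by at most one. Recent work [3] shows that balanced EF$[1,1]$ allocations exist for arbitrary valuations when the number of agents $n$ is a prime power. For heterogeneous valuations and other values of $n$, the problem was left open. Even for six agents, and even without balancedness, we know of no published bound on $k$ that is independent of the number of items.

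*Prime powers vs other numbers*: If the empty bundle is everyone's worst option, or everyone's best, then Sperner-type lemmas apply for every $n$ [8]. Arbitrary valuations give no such boundary condition. What remains is the symmetry of relabeling the $n$ bundles, and the Borsuk–Ulam-type theorems that exploit it need $n$ to be a prime power. The restriction is genuine for divisible resources, where the corresponding theorem on dividing an interval fails for all other $n$ [1].

One can try to import a symmetry of prime order that has nothing to do with $n$. The next example shows how, and what goes wrong.

**Example (A rotating partition).** Let $q>n$ be a prime, and place the items on a circle of circumference $q$. Let the bundle at time $t$ consist of the items in the half-open arc of length $q/n$ centered at $t$. For every $t$, the bundles at the times
$$t,\quad t+q/n,\quad\dots,\quad t+(n-1)q/n$$
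partition the items. Rotating the placement by one unit is a symmetry of order $q$. One may therefore hope to choose, among suitably interpolated placements, one for which the bundle at every *integer* time attracts exactly one unit of demand.

However, at most one of the $n$ times above is an integer, so no partition has all of its bundles under control. Rough control at the other times is not enough either. If $n/2+1$ agents want only the same $n/2$ bundles, then no satisfactory assignment exists, although the demand for every bundle may be within $2/n$ of one. ◁

Our main idea is to control *frequencies* instead of individual times. We construct a rotating partition whose demand function has no low nonzero frequencies. Averaging against a suitable kernel then gives demand exactly one at every time, integer or not. We also force the bundles to change by only a constant number of items per unit of time. All but a $1/n$ fraction of the kernel's mass lies in a window of length $O(\log n)$. Within this window, the agents can be matched to bundles that they like, and each bundle changes by $O(\log n)$ items.

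| Valuations | $n$ a prime power | Every $n$ |
|---|---|---|
| Doubly monotone | EF1 [6] | EF1 [6] |
| All nonnegative, or all nonpositive | EF$[1,1]$ [8] | EF$[1,1]$ [8] |
| Monotone goods, balanced | EF1 [3] | **EF$k$** (Corollary 3) |
| Arbitrary, balanced | EF$[1,1]$ [3] | **EF$[k,k]$** (Theorem 1) |

*Table 1: Existence guarantees for heterogeneous valuations. Here $k=O(\log n)$.*

#### Our Contributions

1. For every $n$ and arbitrary valuations, a balanced EF$[k,k]$ allocation exists with $k=O(\log n)$ (Theorem 1). Consequently, monotone goods and monotone chores admit balanced allocations that are envy-free up to $O(\log n)$ items (Corollary 3).

2. With $k$ deletions per bundle, all but a $2^{-\Omega(k)}$ fraction of the agents can be satisfied, uniformly in the numbers of agents and items (Theorem 2).

3. For items with arbitrary valuations together with a bad cake, some allocation leaves every agent who bears a cost from the cake envy-free, and meets the EF$[k,k]$ guarantee for everyone else (Theorem 9).

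We do not know whether $O(\log n)$ can be replaced by a constant. In particular, we do not settle the existence of balanced EF$[1,1]$ allocations. Our proofs are existential, and the numerical constants are not optimized.

## 2 Related Work

For a divisible resource, envy-free division without the assumption that agents prefer nonempty pieces was established by Meunier and Zerbib [22] when $n$ is prime or equal to four. Avvakumov and Karasev [1] extended this to prime powers and gave counterexamples for all other $n$.

For indivisible items, EF1 allocations exist for additive mixtures of goods and chores [2], for doubly monotone instances [6], and for two agents with arbitrary valuations [5]; see [23] for a recent overview. Bilò, Loebl, and Vinci [8] obtain EF$[1,1]$ when all valuations are nonnegative or all are nonpositive. Dupré la Tour and Igarashi [16] derive guarantees of this kind from cake-cutting and necklace-splitting theorems. The bounds of [15, 18] on the discrepancy of non-additive functions also require a prime or prime-power number of parts.

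Balanced EF1 allocations for monotone valuations were first considered by Kyropoulou, Suksompong, and Voudouris [19], who settled the case of two agents. The general question is restated in [11]. Dupré la Tour [14] treats three agents and shows that balanced EF1 can fail without monotonicity, which motivates allowing deletions from both bundles. The prime-power theorem of [3] is the closest result to ours.

Several ingredients of our proof come from earlier work:

- Equalizing fractional demands and then extracting a matching goes back to Gale [17].
- Hiding undecided items from the agents before they choose is used by Bilò et al. [7].
- Enforcing a combinatorial restriction through an extra test function is the constraint method of Blagojević, Frick, and Ziegler [9].
- Simon [24] uses equivariant topology to annihilate Fourier coefficients and thereby obtain approximate equipartitions of measures.

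Finally, envy-freeness for mixed resources (EFM) was introduced by Bei et al. [4] and extended to bad cake in [6]. Section 5 adapts the top-trading argument of [6].

## 3 Preliminaries

This section covers indivisible items. The mixed model is defined in Section 5.

**Problem instance:** There are $n\ge2$ agents and a set $M$ of $m$ items. Agent $i$ has a valuation $v_i:2^M\to\mathbb R$, on which we place no restriction. We fix an arbitrary linear order on $M$.

**Allocation:** An allocation $A=(A_1,\dots,A_n)$ is a partition of all of $M$, where agent $i$ receives $A_i$. A partition is *balanced* if every part has size $\lfloor m/n\rfloor$ or $\lceil m/n\rceil$.

**Relaxations of envy-freeness:** Agent $i$ is *$k$-satisfied* by $A$ if there are sets $A'_j\subseteq A_j$, which may depend on $i$, such that
$$|A_j\setminus A'_j|\le k\quad\text{and}\quad v_i(A'_i)\ge v_i(A'_j)\qquad\text{for all } j.$$
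If every agent is $k$-satisfied, then $A$ is EF$[k,k]$. For monotone goods, *EF$k$* allows $k$ deletions from the envied bundle only. For monotone chores, it allows $k$ deletions from the envious agent's bundle only.

**Notation:** We write $\lambda$ for Lebesgue measure and put $\mathrm e(x)=\exp(2\pi\sqrt{-1}\,x)$.

**Dold's theorem:** We use the following case of a theorem of Dold [12]; see also [21, Section 6.2].

> Let $q$ be prime. Suppose that $\mathbb Z_q$ acts freely and cellularly on a finite $(d-1)$-connected polytopal complex $X$, and acts orthogonally on $\mathbb R^d$ with $0$ as its only fixed vector. Then every continuous equivariant map $X\to\mathbb R^d$ has a zero.

We also use the standard fact that the $d$-skeleton of a convex polytope is $(d-1)$-connected.

## 4 EF$[k,k]$ for Arbitrary Valuations

Our main result is the following.

**Theorem 1.** *Every instance has a balanced allocation in which every agent is $k$-satisfied, where*
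$$k=48\lceil\log_4(3n)\rceil+19 .$$
*In particular, a balanced EF$[k,k]$ allocation exists.*

It follows from the next theorem by taking $r=\lceil\log_4(3n)\rceil$. Taking $r=\lceil\log_4(3/\varepsilon)\rceil$ instead leaves fewer than $\varepsilon n$ agents unsatisfied.

**Theorem 2.** *For every instance and every integer $r\ge1$, there is a balanced allocation in which fewer than $3n/4^r$ agents fail to be $(48r+19)$-satisfied.*

**Corollary 3.** *For every number of agents, instances with monotone goods and instances with monotone chores admit balanced EF$k$ allocations, with $k$ as in Theorem 1.*

*Proof.* For goods, $v_i(A_i)\ge v_i(A'_i)\ge v_i(A'_j)$. For chores, $v_i(A'_i)\ge v_i(A'_j)\ge v_i(A_j)$. ∎

The proof of Theorem 2 has four steps. Section 4.1 builds a highly connected family of rotating partitions in which items enter and leave bundles only a few times. Section 4.2 defines the agents' demands. Section 4.3 uses Dold's theorem to select a member of the family whose changes are evenly spread, whose bundles have the right size, and whose demand has no low frequencies. Section 4.4 reads off an allocation from a short window of time.

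Fix $r$, and set
$$R=2r,\qquad L=4R+3,\qquad u=6L=48r+18,\qquad s=\lfloor m/n\rfloor-u .$$
We must make agents $(u+1)$-satisfied. If $s\le0$, every bundle of a balanced allocation has at most $u+1$ items, and deleting all items satisfies everyone. We therefore assume $s\ge1$, so that $m>u$.

Choose a prime $q>\max\{n,2Lm\}$, and put
$$P=q/n,\qquad d=3(q-1).$$

### 4.1 A Space of Rotating Partitions

A *configuration* is a nonnegative matrix $w=(w_{g,a})_{g\in M,\,a\in\mathbb Z_q}$ whose rows sum to one and which has at most $m+d$ nonzero entries. Row $g$ spreads item $g$ over the integer points of a circle of circumference $q$.

The set $X$ of configurations is the $d$-skeleton of a product of $m$ simplices, so it is $(d-1)$-connected. The shift
$$(\tau w)_{g,a}=w_{g,a+1}$$
generates an action of $\mathbb Z_q$ on $X$. A fixed point would have $mq$ nonzero entries, and $mq>m+d$ because $m>3$. Since $q$ is prime, the action is free.

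Read the index $a$ modulo $q$. For a configuration $w$ and an item $g$, define
$$\varphi_g(t)=\max_{a\in\mathbb Z}\ w_{g,a}\exp\!\big(-(t-a)^2\big),$$
$$S_g=\{t\in\mathbb R:\ \varphi_g(t)\ge\varphi_g(t+jP)\text{ for all }j\in\mathbb Z\}.$$
We call $S_g=S_g(w)$ the *schedule* of $g$, and think of $\{g:t\in S_g\}$ as the bundle at time $t$. When every row has one nonzero entry, this is the rotating partition of the Example, up to the endpoints of the arcs.

**Lemma 4.** *The schedules have the following properties.*

- *(a) Each $S_g$ is $q$-periodic. For all but countably many $t$, exactly one of $t,t+P,\dots,t+(n-1)P$ belongs to $S_g$.*
- *(b) The number of boundary points of $S_g$ in $[0,q)$, summed over $g\in M$, is at most $2(m+d)$.*
- *(c) If $w^\nu\to w$ in $X$, then the indicator function of $S_g(w^\nu)$ converges almost everywhere to that of $S_g(w)$.*
- *(d) $S_g(\tau w)=S_g(w)-1$.*

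The proof is in Appendix A.1. Part (b) is the reason for this construction: each additional dimension of $X$ costs only two additional boundary points.

### 4.2 Offers and Demands

Different agents will make their choices at different times. Since we may only *delete* items, every set shown to an agent must be contained in a final bundle. We therefore show only items that remain in place for a long time.

For $t\in\mathbb R$ and $\theta\in(0,1)$, define the *core*
$$K(t,\theta)=\big\{g\in M:\ \lambda\big([t-R-1,\,t+R+1]\setminus S_g\big)\le\theta\big\}.$$
The *offer* $T(t,\theta)$ consists of the first $s$ items of $K(t,\theta)$, or of the whole core if it has fewer than $s$ items. Both sets are $q$-periodic in $t$.

Let $\mathrm{Fav}_i(t,\theta)$ be the set of indices $j\in\mathbb Z_n$ that maximize $v_i\big(T(t+jP,\theta)\big)$. Agent $i$ splits one unit of demand equally among these offers, and we average over $\theta$:
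$$\delta_i(t)=\int_0^1\frac{\mathbf 1[\,0\in \mathrm{Fav}_i(t,\theta)\,]}{|\mathrm{Fav}_i(t,\theta)|}\,d\theta,\qquad D(t)=\sum_{i=1}^n\delta_i(t).$$
These functions are bounded, measurable, and $q$-periodic. Since $\mathrm{Fav}_i(t+jP,\theta)=\mathrm{Fav}_i(t,\theta)-j$, we have
$$\sum_{j=0}^{n-1}\delta_i(t+jP)=1\qquad\text{for all }i\text{ and }t. \tag{1}$$

The Fourier coefficients of the total demand are
$$c_\ell=\frac1q\int_0^q D(t)\,\mathrm e(-\ell t/q)\,dt,\qquad \ell\in\mathbb Z .$$
By (1), each $\delta_i$ has mean $1/n$, and hence $c_0=1$.

**Lemma 5.** *Each $c_\ell$ is continuous on $X$, and $c_\ell(\tau w)=\mathrm e(\ell/q)\,c_\ell(w)$.*

*Proof.* Let $w^\nu\to w$, and fix $t$. By Lemma 4(c), each of the $mn$ numbers
$$\lambda\big([t+jP-R-1,\,t+jP+R+1]\setminus S_g\big)$$
converges to its value at $w$. If $\theta$ is not one of these limits, then the $n$ cores $K(t+jP,\theta)$ for $w^\nu$ eventually coincide with those for $w$. The same then holds for $\mathrm{Fav}_i(t,\theta)$. Dominated convergence, first in $\theta$ and then in $t$, proves continuity.

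By Lemma 4(d), replacing $w$ by $\tau w$ replaces $D(t)$ by $D(t+1)$. This gives the identity. ∎

### 4.3 Existence of a Regular Configuration

Item $g$ is *unsettled* on an interval $J$ if both $J\cap S_g$ and $J\setminus S_g$ have positive measure. A configuration is *regular* if the following hold.

- **(R1)** At most $u$ items are unsettled on any interval of length $L-1$.
- **(R2)** $\sum_{g\in M}\lambda(S_g\cap[a,a+1])=m/n$ for every integer $a$.
- **(R3)** $c_\ell=0$ whenever $0<|\ell|<q/2$.

**Lemma 6.** *A regular configuration exists.*

*Proof.* For an integer $a$, let $\alpha_a$ be the $(u+1)$-st largest of the $m$ numbers
$$\min\big\{\lambda([a,a+L]\cap S_g),\ \lambda([a,a+L]\setminus S_g)\big\},\qquad g\in M .$$
Thus $\alpha_a=0$ exactly when at most $u$ items are unsettled on $[a,a+L]$. Also let
$$\beta_a=\sum_{g\in M}\lambda(S_g\cap[a,a+1]).$$
Both quantities depend only on $a$ modulo $q$. By Lemma 4, the vectors $\alpha,\beta\in\mathbb R^{\mathbb Z_q}$ are continuous in $w$, and $\tau$ shifts their coordinates cyclically.

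Let $W\subset\mathbb R^{\mathbb Z_q}$ be the subspace of vectors with coordinate sum zero, and let $\Pi$ be the orthogonal projection onto $W$. Consider the map
$$w\longmapsto\big(\Pi\alpha,\ \Pi\beta,\ c_1,\dots,c_{(q-1)/2}\big)\ \in\ W\oplus W\oplus\mathbb C^{(q-1)/2}.$$
The target has real dimension $3(q-1)=d$. Let $\tau$ act on it by the cyclic shift on each copy of $W$, and by multiplication by $\mathrm e(\ell/q)$ on the $\ell$-th complex coordinate. This action is orthogonal and fixes only $0$. By Lemma 5 and the previous paragraph, the map is continuous and equivariant. Dold's theorem gives a zero $w$.

At this zero, $\alpha$ and $\beta$ are constant vectors. Condition (R3) holds because $D$ is real, so that $c_{-\ell}=\overline{c_\ell}$.

For (R2), integrating Lemma 4(a) over $t\in[0,P]$ gives $\lambda(S_g\cap[0,q])=P$. Hence $\sum_{a=0}^{q-1}\beta_a=mP$, and the common value of the $\beta_a$ is $m/n$.

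For (R1), note that if $g$ is unsettled on $[a,a+L]$, then $S_g$ has a boundary point in $(a,a+L)$. A real number lies in $(a,a+L)$ for at most $L$ integers $a$. By periodicity and Lemma 4(b), the number of pairs $(g,a)$ with $0\le a<q$ and $g$ unsettled on $[a,a+L]$ is at most
$$2L(m+d)<2Lm+6Lq<(u+1)q .$$
Therefore $\alpha_a=0$ for some $a$, and hence for every $a$. Every interval of length $L-1$ lies inside some $[a,a+L]$, and an item that is unsettled on an interval is unsettled on any larger one. This proves (R1). ∎

### 4.4 From a Regular Configuration to an Allocation

Fix a regular configuration. We first show that a single balanced partition contains all the offers made during a window of length $2R$.

**Lemma 7.** *There is a balanced partition $(B_0,\dots,B_{n-1})$ of $M$ such that, for all $j\in\{0,\dots,n-1\}$, $|t|\le R$, and $\theta\in(0,1)$,*
$$T(jP+t,\theta)\subseteq B_j\qquad\text{and}\qquad |B_j\setminus T(jP+t,\theta)|\le u+1 .$$

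*Proof.* Let $E_j$ be the union of the offers $T(jP+t,\theta)$ over all $|t|\le R$ and $\theta\in(0,1)$.

*The sets $E_j$ are disjoint.* When $|t|\le R$, the interval in the definition of $K(jP+t,\theta)$ contains $[jP-1,jP+1]$. So if $g\in E_j$, then
$$\lambda\big(\{x\in[-1,1]:\ x+jP\in S_g\}\big)>1 .$$
By Lemma 4(a), these subsets of $[-1,1]$ are disjoint for different $j$, up to null sets. At most one of them can have measure greater than one.

*Each of these offers has exactly $s$ items.* The interval $J_j=[jP-2R-1,\ jP+2R+1]$ has length $L-1$. Let $F_j$ be the set of items $g$ with $\lambda(J_j\setminus S_g)=0$, and let $U_j$ be the set of items unsettled on $J_j$. By (R1), $|U_j|\le u$. The schedule of any item outside $F_j\cup U_j$ meets $J_j$ in a null set. For $|t|\le R$, the interval defining $K(jP+t,\theta)$ lies in $J_j$, and so
$$F_j\subseteq K(jP+t,\theta)\subseteq F_j\cup U_j . \tag{2}$$
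Apply (R2) to an interval $[a,a+1]\subseteq J_j$. Only items of $F_j\cup U_j$ contribute, each at most one. Hence $|F_j|\ge m/n-u\ge s$, and (2) gives $|T(jP+t,\theta)|=s$.

*Each $E_j$ has at most $\lfloor m/n\rfloor$ items.* By (2), an item of $F_j$ that is among the first $s$ items of one of these cores is also among the first $s$ items of $F_j$. All other items of $E_j$ lie in $U_j$. Thus $|E_j|\le s+u=\lfloor m/n\rfloor$.

We can now distribute the remaining items to obtain a balanced partition with $B_j\supseteq E_j$. Each offer then omits at most $\lceil m/n\rceil-s\le u+1$ items of its bundle. ∎

To assign these bundles, we average the demands against a classical kernel of Jackson type. The next lemma is proved in Appendix A.2.

**Lemma 8.** *There is a probability density $\kappa$ on $\mathbb R$ such that*
$$\int_{\mathbb R}\kappa(t)\,\mathrm e(\xi t)\,dt=0\quad\text{for all }|\xi|\ge\tfrac12,
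\qquad\text{and}\qquad
\eta:=\int_{|t|>R}\kappa(t)\,dt<\frac3{4^r}.$$

*Proof of Theorem 2.* Define
$$G(x)=\int_{\mathbb R}\kappa(t)\,D(x+t)\,dt .$$
This function is $q$-periodic. It is continuous because $\kappa$ is integrable and $D$ is bounded. Its $\ell$-th Fourier coefficient is
$$c_\ell\int_{\mathbb R}\kappa(t)\,\mathrm e(\ell t/q)\,dt .$$
The first factor vanishes for $0<|\ell|<q/2$ by (R3). The second vanishes for $|\ell|\ge q/2$ by Lemma 8. For $\ell=0$ the product is one. Hence
$$G(x)=1\qquad\text{for every real }x. \tag{3}$$

For an agent $i$ and an index $j\in\{0,\dots,n-1\}$, put
$$x_{ij}=\int_{-R}^{R}\kappa(t)\,\delta_i(jP+t)\,dt\ \ge0 .$$
By (1), every row of this matrix sums to $1-\eta$. By (3), column $j$ sums to at most $G(jP)=1$. So $(x_{ij})$ is a fractional matching of total weight $(1-\eta)n$ in the bipartite graph formed by its positive entries. By integrality of the bipartite matching polytope, this graph has a matching with at least $(1-\eta)n$ edges.

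Give $B_j$ to the agent matched with $j$, and assign the unmatched bundles to the unmatched agents arbitrarily. The resulting allocation is balanced.

Suppose that agent $i$ is matched with $j$. Since $x_{ij}>0$, there are $t\in[-R,R]$ and $\theta\in(0,1)$ with $0\in\mathrm{Fav}_i(jP+t,\theta)$. This means that
$$v_i\big(T(jP+t,\theta)\big)\ \ge\ v_i\big(T(hP+t,\theta)\big)\qquad\text{for all }h\in\{0,\dots,n-1\}.$$
By Lemma 7, $T(hP+t,\theta)$ is obtained from $B_h$ by deleting at most $u+1=48r+19$ items. Thus every matched agent is $(48r+19)$-satisfied. At most $\eta n<3n/4^r$ agents are unmatched. ∎

## 5 Approximate Envy-Freeness for Mixed Resources

### 5.1 Preliminaries for Instances with Bad Cake

**Mixed instance:** Besides the items, there is a *bad cake* $[0,1]$, for which agent $i$ has an integrable density $f_i\le0$. Her utility for a set of items $S$ together with a measurable piece $C$ is $v_i(S)+\int_Cf_i$. An allocation partitions both the items and the cake.

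**EFM$[k,k]$:** An allocation is EFM$[k,k]$ if, whenever agent $i$ envies agent $j$, two conditions hold. First, the piece of cake held by $i$ has value zero to her. Second, the envy disappears after deleting at most $k$ items from each of the two bundles. This is the EFM condition of [6] for bad cake, with EF$[k,k]$ in place of EF1.

### 5.2 Arbitrary Valuations and Bad Cake

Bhaskar, Sricharan, and Vaish [6] add bad cake to an allocation of items by resolving top-trading cycles. An agent on such a cycle receives a favorite bundle, and every other agent keeps her own. Their method therefore preserves our guarantee as well. We give the argument in extremal form.

**Theorem 9.** *Every mixed instance with arbitrary valuations over the items and a bad cake has an EFM$[k,k]$ allocation, with $k$ as in Theorem 1, in which the partition of the items is balanced.*

*Proof.* Let $A$ be the allocation of Theorem 1, and let $\gamma_i=-\int_0^1f_i$. If $\gamma_i=0$ for some $i$, give the entire cake to that agent. Then everyone values her own piece at zero, and the cake can only make another agent's bundle less attractive. So assume that all $\gamma_i$ are positive.

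Consider pairs $(\pi,y)$, where $\pi$ is a permutation of $\{1,\dots,n\}$ and $y\in\mathbb R_{\ge0}^n$ satisfies $\sum_jy_j\le1$. Here agent $i$ holds $A_{\pi(i)}$, and a fraction $y_j$ of the cake is attached to $A_j$. Agent $i$ is *content* if $j=\pi(i)$ maximizes $v_i(A_j)-\gamma_iy_j$. The pair is *admissible* if every agent $i$ who is not content has $\pi(i)=i$ and $y_i=0$.

The admissible pairs form a compact set containing $(\mathrm{id},0)$. Among those that maximize $\sum_jy_j$, choose one with the most content agents. We claim that $\sum_jy_j=1$.

Draw an arc from $\pi(i)$ to every $j$ that maximizes $v_i(A_j)-\gamma_iy_j$, allowing loops. Let $Z$ be a strongly connected component with no arc leaving it. Suppose that the holder of some bundle in $Z$ is not content. That vertex has an outgoing arc but no loop, so it lies on a simple cycle of length at least two. Let each holder on this cycle take the next bundle. All of them are then content, and nobody else is affected. This contradicts our choice of the pair.

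Thus every holder of a bundle in $Z$ is content, and strictly prefers her bundle to all bundles outside $Z$. If $\sum_jy_j<1$, increase $y_j$ for all $j\in Z$ by the same small amount. Every content agent remains content, and the bundles of the other agents do not change. The new pair is admissible, which contradicts maximality and proves the claim.

By the theorem of Dubins and Spanier [13], for finitely many nonatomic finite measures and any probability vector $y$, there is a partition whose $j$-th part has a $y_j$ fraction of every measure. Hence the cake has a partition $(C_1,\dots,C_n)$ with $\int_{C_j}f_i=-\gamma_iy_j$ for all $i$ and $j$. Give agent $i$ the bundle $A_{\pi(i)}\cup C_{\pi(i)}$.

Content agents envy nobody. Any other agent $i$ holds $A_i$ and a piece of value zero. She is $k$-satisfied by $A$, and the cake only lowers her value for the other bundles. ∎

## A Appendix

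### A.1 Proof of Lemma 4

Fix an item $g$, and call an integer $a$ *active* if $w_{g,a}>0$. The function $\varphi_g$ is positive and $q$-periodic, and the maximum defining it is attained at an active integer.

**(a)** Periodicity of $S_g$ follows from that of $\varphi_g$. Suppose that $\varphi_g(t+jP)=\varphi_g(t+hP)$ for some $0\le j<h<n$. Then there are active integers $a$ and $b$ with
$$\ln w_{g,a}-(t+jP-a)^2=\ln w_{g,b}-(t+hP-b)^2 .$$
The quadratic terms cancel, leaving a linear equation in $t$ with coefficient $2\big((h-j)P+a-b\big)$. Since $q$ is coprime to $n$, the number $(h-j)P$ is not an integer, so this coefficient is nonzero. Each quadruple $(j,h,a,b)$ therefore accounts for at most one $t$.

Outside a countable set of times, the $n$ values $\varphi_g(t+jP)$ are thus distinct. Exactly one of them is largest, which proves (a).

**(b)** For an active $a$, let $I_a$ be the set of $t$ such that
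$$\ln w_{g,a}-(t-a)^2\ \ge\ \ln w_{g,b}-(t+jP-b)^2\qquad\text{for all active }b\text{ and all }j\in\mathbb Z .$$
By the definitions, $S_g=\bigcup_aI_a$. Each inequality is affine in $t$ once the quadratic terms are cancelled, so $I_a$ is a closed interval, possibly empty or degenerate.

The inequalities with $j=0$ and $b=a\pm q$ give $I_a\subseteq[a-q/2,\,a+q/2]$. The union is therefore locally finite, and every boundary point of $S_g$ is an endpoint of some $I_a$. Moreover, $I_{a+q}=I_a+q$. Hence $S_g$ has at most two boundary points in $[0,q)$ for each nonzero entry in row $g$. Summing over the rows gives at most $2(m+d)$.

**(c)** For fixed $t$, the value $\varphi_g(t)$ is continuous in $w$. Suppose that the $n$ values $\varphi_g(t+jP)$ are distinct at $w$. Then their order, and hence the membership of $t$ in $S_g$, is the same for all nearby configurations. By the proof of (a), this covers all but countably many $t$.

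**(d)** For the configuration $\tau w$, the function $\varphi_g(t)$ is replaced by
$$\max_{a\in\mathbb Z}\ w_{g,a+1}\exp\!\big(-(t-a)^2\big)=\varphi_g(t+1).$$
Hence $S_g(\tau w)=S_g(w)-1$. ∎

### A.2 Proof of Lemma 8

Recall that $R=2r$ is even and at least two. Let
$$\kappa(t)=c\left(\frac{\sin(\pi t/R)}{\pi t/R}\right)^{R},$$
where $c>0$ is chosen so that the integral is one. This function is nonnegative and integrable.

The expression in parentheses is the Fourier transform of the uniform density on $[-\frac1{2R},\frac1{2R}]$. Its $R$-th power is the transform of the $R$-fold convolution of that density, which is continuous and vanishes outside $(-\frac12,\frac12)$. Fourier inversion gives the first assertion.

For $0<t<R$ and an integer $b\ge1$, we have
$$\kappa(t+bR)=\kappa(t)\left(\frac{t}{t+bR}\right)^{R}\le\frac{\kappa(t)}{(b+1)^{2r}} .$$
Since $\kappa$ is even and has mass at most one on $[-R,R]$, it follows that
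$$\eta\ \le\ \sum_{b\ge2}b^{-2r}\ \le\ 4^{1-r}\sum_{b\ge2}b^{-2}\ =\ 4^{1-r}\left(\frac{\pi^2}6-1\right)\ <\ \frac3{4^r}.$$
∎
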